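# A short construction of homogeneous spaces in tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Sherman proved that the quotient $G/H$ of algebraic groups exists as a scheme in every geometrically reductive, maximally nilpotent tensor category of positive characteristic. They also compared it with the ordinary quotient $G_0/H_0$. We give a short proof of their whole theorem by constructing $G/H$ directly as a nilpotent thickening of $G_0/H_0$. The proof uses no Frobenius kernels, no distribution algebras and no structure theory of $G$ or $H$.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $\mathcal C$ be the ind-completion of a symmetric tensor category over $k$ whose objects have finite length. We assume the following conditions from [C1].

- **(GR)** Every nonzero morphism $V\to\mathbf 1$ has a positive symmetric power that splits.
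- **(MN)** The algebra $\operatorname{Sym}V$ has finite length for every simple $V\not\cong\mathbf 1$, and every nonsplit $\mathbf 1\to V$ has a symmetric power that is zero.

Algebras are commutative. Algebras, modules and schemes live in $\mathcal C$, and we call them *ordinary* if they live in the subcategory of vector spaces. A scheme is *algebraic* if it has a finite cover by spectra of finitely generated algebras. An *algebraic group* is an affine group scheme with finitely generated coordinate algebra. The largest ordinary closed subscheme of a scheme $X$ is denoted by $X_0$.

**Theorem.** *Let $H\le G$ be algebraic groups in $\mathcal C$.*

1. *The fppf quotient sheaf $G/H$ is represented by a separated algebraic scheme, which is also the coequalizer of $G\times H\rightrightarrows G$ in schemes. The morphism $G\to G/H$ is affine, faithfully flat and finitely presented, and $G\times H\cong G\times_{G/H}G$.*
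2. *The natural morphisms $G_0/H_0\to G/H$ and $G_0/H_0\to (G/H)_0$ are closed immersions and universal homeomorphisms.*
3. *$G/H$ is affine, respectively proper, if and only if $G_0/H_0$ is. If $\operatorname{char}k=p>0$, the same holds for quasi-affine.*

### Previous results

In characteristic $p>0$ this is the main theorem of Coulembier and Sherman [CS, Theorem 7.5], together with the torsor property stated in [CS, §5]. By [C3] and [CFNO], its hypotheses hold in all the higher Verlinde categories $\mathrm{Ver}_{p^r}$. For ordinary groups the existence of $G/H$ is classical [DG]. For supergroups it is due to Masuoka and Zubkov [MZ].

The only earlier proof of the general case that I know is the one in [CS], which follows a suggestion in [MZ, Remark 9.11]. It develops distribution algebras, an associated graded group, and Frobenius twists of schemes. With these it shows that the quotient of $G$ by a large Frobenius kernel is ordinary. It then combines an infinitesimal quotient with an ordinary one by descent of affine morphisms. Parts 2 and 3 require a further study of the Frobenius twists of $G/H$.

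Masuoka and Takahashi [MT] gave a different construction for supergroups, which is extended to $\mathrm{Ver}_p$ in [CS, §9]. It relies on the semisimplicity of those categories and on a tensor product decomposition of $k[G]$.

### What is new

The contribution of this paper is the proof. Its key point is that every equivariant module $M$ on a suitable open subset of $G$ *surjects* onto the module induced from $H_0$ to $H$ by $M/JM$, where $J$ is the nilpotent ideal of $G_0$. This follows from $G_0\cap H=H_0$ and Nakayama's argument. It shows that taking $H$-invariants is exact and faithful, which yields the quotient, the torsor property and the closed immersion together.

Positive characteristic is used in just one implication, concerning quasi-affineness. So the same proof also gives the existence theorem of [MZ] over algebraically closed fields, including in characteristic zero.

Two ideas are borrowed. Working over affine open subsets of $G_0/H_0$ with objects induced from $H_0$ comes from [MT]. Passing from exactness of invariants to a torsor is in the spirit of Oberst [O] and Schneider [S], and we give that argument in full. No result of [CS], [MT] or [MZ] is used.

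## 2. Background

In $\mathcal C$ the tensor product is exact, and every object is the union of its subobjects of finite length. For an algebra $A$, let $A_{(0)}=\operatorname{Hom}(\mathbf 1,A)$ be its largest ordinary subalgebra and $\bar A=A/J_A$ its largest ordinary quotient algebra. Thus $(\operatorname{Spec}A)_0=\operatorname{Spec}\bar A$. By its universal property, $X\mapsto X_0$ commutes with products and with passage to open subschemes. In particular $G_0$ is a subgroup of $G$. Closed subschemes of ordinary schemes are ordinary, so
$$G_0\cap H=H_0 .$$

We use the following facts. The first three are foundations from [C1, C2], where the existence of $G/H$ was left open. The fourth is the classical case.

**(F1)** The ideal $J_A$ is nil, so $X_0\to X$ is a homeomorphism. Finitely generated algebras are noetherian, so for them $J_A$ is nilpotent [C1, Theorem 5.3.1 and Lemma 6.4.4].

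**(F2)** Every element of $\bar A$ has a positive power that lifts to $A_{(0)}$ [C1, Theorem 3.1.5].

**(F3)** The basic formalism of schemes holds [C2]. The open subschemes $D(f)=\operatorname{Spec}A_f$, for $f\in A_{(0)}$, form a basis of $\operatorname{Spec}A$. Morphisms $X\to\operatorname{Spec}A$ correspond to algebra maps $A\to\mathcal O_X(X)$. Fibre products are given locally by tensor products. The functor of points embeds schemes fully faithfully into fppf sheaves.

**(F4)** The ordinary quotient $Y=G_0/H_0$ is a scheme of finite type, and $q:G_0\to Y$ is an fppf $H_0$-torsor. There are a finite-dimensional $G_0$-module $V$ and a nonzero $v\in V$ such that $g\mapsto[gv]$ induces an immersion $Y\to\mathbb P(V)$. This is Chevalley's construction [DG, II, §2, 3.5 and III, §3, 5.2–5.4].

### Equivariant modules

An $H$-module is a right $k[H]$-comodule $\rho:M\to M\otimes k[H]$. Its invariants are $M^H=\ker(\rho-\mathrm{id}\otimes\eta)$, where $\eta$ is the unit. If $H$ acts trivially on $V$, exactness of $\otimes$ gives
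$$(M\otimes V)^H=M^H\otimes V. \tag{1}$$

If $H$ acts on an algebra $A$, an *$(A,H)$-module* is an $A$-module and $H$-module $M$ for which $A\otimes M\to M$ is equivariant. These form an abelian category, with kernels and cokernels computed in $\mathcal C$. Formulas written with elements abbreviate the corresponding composites of structure morphisms.

Let $\mathrm H^n(M)$ be the cohomology of the Hochschild complex
$$C^n(M)=M\otimes k[H]^{\otimes n},\qquad d=\rho\otimes\mathrm{id}+\sum_{j=1}^n(-1)^j\Delta_j+(-1)^{n+1}\,\mathrm{id}\otimes\eta ,$$
where $\Delta_j$ is the coproduct on the $j$-th factor $k[H]$. Then $\mathrm H^0(M)=M^H$. Since $C^\bullet$ is an exact functor, short exact sequences give long exact sequences in cohomology. For the regular comodule, the augmented complex
$$0\to\mathbf 1\to C^0(k[H])\to C^1(k[H])\to\cdots \tag{2}$$
is exact, because the counit applied to the first tensor factor is a contracting homotopy.

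## 3. Charts

From now on put $L=H_0$ and $Y=G_0/L$. We identify the topological spaces of $G$ and $G_0$.

For an open subset $U\subseteq Y$, let $G_U$ be the open subscheme of $G$ with underlying set $q^{-1}(U)$. It is stable under right multiplication by $H$, because $q^{-1}(U)$ is $L$-stable and $G_0\times L\to G\times H$ is a homeomorphism. Call $U$ a *chart* if $U$ is affine and $G_U=D(f)$ for some $f\in k[G]_{(0)}$.

Finitely many charts cover $Y$. Indeed, view $Y$ inside $\mathbb P(V)$ by (F4), and let $y\in Y$. Choose a homogeneous polynomial $s$ of positive degree that vanishes on $\overline Y\setminus Y$ but not at $y$. Then $U=Y\cap\{s\ne0\}$ is affine, and $q^{-1}(U)$ is the nonvanishing locus of the function $g\mapsto s(gv)$ on $G_0$. By (F2), a power of this function lifts to the required $f$.

In the rest of this section and in the next, fix a chart $U=\operatorname{Spec}R$ and write
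$$E=G_U=\operatorname{Spec}A,\qquad J=J_A,\qquad B=A^H .$$
The algebra $A=k[G]_f$ is finitely generated, so $J$ is nilpotent. The morphism $E_0=\operatorname{Spec}\bar A\to U$ is an ordinary $L$-torsor, so $\bar A^L=R$.

Let $\delta:A\to\bar A\otimes k[H]$ correspond to the multiplication $E_0\times H\to E$. Take points $e$ of $E_0$ and $h$ of $H$ with values in any algebra. Then $eh$ lies in $E_0$ if and only if $h$ lies in $G_0\cap H=L$. So the scheme-theoretic preimage of $E_0$ is $E_0\times L$. In other words,
$$\delta(J)\ \text{ generates the kernel of }\ \bar A\otimes k[H]\to\bar A\otimes k[L]. \tag{3}$$
In particular $J$ is $L$-stable. Hence every $(A,H)$-module $M$ gives an $(\bar A,L)$-module $\bar M=M/JM$.

**Lemma 1.** *The functor $P\mapsto P^L$ on $(\bar A,L)$-modules in $\mathcal C$ is exact, and $P^L=0$ only if $P=0$.*

*Proof.* For ordinary modules this is faithfully flat descent along the torsor $E_0\to U$.

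In general, $\mathcal C$ is equivalent as a $k$-linear category to the category of comodules over a coalgebra [EGNO, Theorem 1.9.15]. The forgetful functor $\omega$ to vector spaces need not be monoidal. However, it is exact and faithful, and it commutes with tensoring by vector spaces. As $\bar A$ and $k[L]$ are vector spaces, $\omega(P)$ is an ordinary $(\bar A,L)$-module and $\omega(P^L)=\omega(P)^L$. The lemma therefore follows from the ordinary case. ∎

## 4. The quotient over a chart

Let $P$ be an $(\bar A,L)$-module. Think of $P\otimes k[H]$ as the functions $\varphi:H\to P$. It is a module over $\bar A\otimes k[H]$, and it has the commuting actions
$$(l\varphi)(x)=l\,\varphi(l^{-1}x),\qquad (h\varphi)(x)=\varphi(xh)$$
of $L$ and $H$. For $P=\bar A$, the formula $\delta(a)(e,x)=a(ex)$ shows that $\delta$ is $H$-equivariant and has $L$-invariant image. Therefore the induced module
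$$\operatorname{Ind}P=(P\otimes k[H])^L$$
is an $(A,H)$-module, with $A$ acting through $\delta$. Let $\mathrm{ev}:\operatorname{Ind}P\to P$ be evaluation at the identity of $H$.

**Lemma 2.**

(a) *The map $\mathrm{ev}$ induces an isomorphism $\operatorname{Ind}P/J\operatorname{Ind}P\cong P$.*

(b) *The map $\mathrm{ev}$ induces an isomorphism $(\operatorname{Ind}P)^H\cong P^L$, and $\mathrm H^1(\operatorname{Ind}P)=0$.*

*Proof.* In both parts we take $L$-invariants of an exact sequence of $(\bar A,L)$-modules, in which $\bar A$ acts on the tensor factor $P$.

(a) By (3), the sequence
$$J\otimes P\otimes k[H]\to P\otimes k[H]\to P\otimes k[L]\to0$$
is exact, where the first map is the action through $\delta$. Give the tensor factor $J$ the *trivial* $L$-action. Then the first map is $L$-equivariant, because $\delta$ has invariant image. It is $\bar A$-linear, because $\bar A\otimes k[H]$ is commutative. By Lemma 1 and (1), the sequence
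$$J\otimes\operatorname{Ind}P\to\operatorname{Ind}P\to(P\otimes k[L])^L\to0$$
is exact. Evaluation at the identity identifies $(P\otimes k[L])^L$ with $P$, the inverse being the coaction of $P$.

(b) Tensoring (2) with $P$ gives an exact sequence
$$0\to P\to C^0(P\otimes k[H])\to C^1(P\otimes k[H])\to\cdots .$$
Let $L$ act on $C^n(P\otimes k[H])$ through the coefficients $P\otimes k[H]$. The differentials are $L$-equivariant, because the actions of $L$ and $H$ commute. By Lemma 1 and (1), the sequence
$$0\to P^L\to C^0(\operatorname{Ind}P)\to C^1(\operatorname{Ind}P)\to\cdots$$
is exact. Here $P^L$ is embedded as the constant functions, and (b) follows. ∎

The next lemma is the main step.

**Lemma 3.** *For every $(A,H)$-module $M$, we have $\mathrm H^1(M)=0$, and the map $M^H\to\bar M^L$ is surjective. Consequently the functor $M\mapsto M^H$ on $(A,H)$-modules is exact, and $M^H=0$ only if $M=0$.*

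*Proof.* The coaction followed by reduction modulo $J$ is a morphism of $(A,H)$-modules
$$\theta:M\to\operatorname{Ind}\bar M,\qquad \theta(m)(x)=\overline{xm}.$$
The composite $\mathrm{ev}\circ\theta$ is the projection $M\to\bar M$. So by Lemma 2(a), $\theta$ is an isomorphism modulo $J$. Its kernel $M'$ therefore lies in $JM$. Its cokernel $Q$ satisfies $Q=JQ$, and so vanishes because $J$ is nilpotent. We obtain an exact sequence of $(A,H)$-modules
$$0\to M'\to M\to\operatorname{Ind}\bar M\to0,\qquad M'\subseteq JM. \tag{4}$$

We prove $\mathrm H^1(M)=0$ by induction on the least $n$ with $J^nM=0$. The case $n=0$ is trivial. For $n>0$ we have $J^{n-1}M'=0$, so $\mathrm H^1(M')=0$. Also $\mathrm H^1(\operatorname{Ind}\bar M)=0$ by Lemma 2(b). The long exact sequence of (4) now shows both that $\mathrm H^1(M)=0$ and that $M^H$ surjects onto $(\operatorname{Ind}\bar M)^H=\bar M^L$.

The vanishing of $\mathrm H^1$ gives exactness. If $M^H=0$, then $\bar M^L=0$, so $\bar M=0$ by Lemma 1. Thus $M=JM$, and $M=0$. ∎

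**Proposition 4.**

(a) *The algebra $A$ is faithfully flat over $B$, and the natural map $E\times H\to E\times_{\operatorname{Spec}B}E$ is an isomorphism.*

(b) *The map $B\to R$ is surjective, and its kernel $\mathfrak n$ is nilpotent.*

(c) *The algebra $B$ is finitely generated, and $A$ is finitely presented over $B$.*

*Proof.* (a) The functor $A\otimes_B-$, from $B$-modules to $(A,H)$-modules, is left adjoint to $(-)^H$. We show that it is an equivalence.

By (1), the unit $N\to(A\otimes_BN)^H$ is an isomorphism for $N=B\otimes V$ with $V\in\mathcal C$. Every $B$-module is a cokernel of a map between such modules, and both sides are right exact in $N$ by Lemma 3. So the unit is always an isomorphism.

By the triangle identity, the counit $A\otimes_BM^H\to M$ then becomes an isomorphism on taking invariants. By Lemma 3, its kernel and cokernel have no invariants and hence vanish.

Being an equivalence, $A\otimes_B-$ is exact and faithful, so $A$ is faithfully flat. Now take $M=A\otimes k[H]$, with $A$ acting through $\rho$ and $H$ acting on the second factor only. Then $M^H=A\otimes\mathbf 1$, and the counit is an isomorphism
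$$A\otimes_BA\to A\otimes k[H],\qquad a\otimes a'\mapsto\rho(a)(a'\otimes1).$$
This is the algebra map corresponding to $(e,h)\mapsto(eh,e)$.

(b) Surjectivity is Lemma 3 for $M=A$. The kernel is $B\cap J$, which is nilpotent.

(c) As $A$ is noetherian, $A\mathfrak n=AW$ for some subobject $W\subseteq\mathfrak n$ of finite length. By flatness $A\otimes_B(\mathfrak n/BW)=A\mathfrak n/AW=0$, so $\mathfrak n=BW$ by faithfulness.

Since $R$ is finitely generated, (b) provides a finitely generated subalgebra $B'\subseteq B$ that contains $W$ and surjects onto $R$. Then $B=B'+BW$. Iterating gives $B=B'+BW^n$ for all $n$, so $B=B'$.

Finally, $A$ is a quotient of $B\otimes\operatorname{Sym}V$ for some $V$ of finite length. That algebra is noetherian by (F1), so $A$ is finitely presented over $B$. ∎

## 5. Proof of the theorem

**Construction.** Define a ringed space $X$ on the topological space of $Y$ by
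$$\mathcal O_X(U)=\operatorname{eq}\bigl(\mathcal O(G_U)\rightrightarrows\mathcal O(G_U\times H)\bigr),$$
where the arrows are pullback along the action and along the projection. This is a sheaf of algebras, being an equalizer of such sheaves. The inclusion $\mathcal O_X\subseteq q_*\mathcal O_G$ defines $\pi:G\to X$. Restriction of invariant functions to $G_0$ defines $i:Y\to X$, and $i\circ q=\pi|_{G_0}$.

Let $U$ be a chart, with $A$, $B$, $R$ as above. By Proposition 4(b), the spaces $U$ and $\operatorname{Spec}B$ coincide. For $b\in B_{(0)}$ we have $G_{D(b)}=\operatorname{Spec}A_b$. Exactness of localization gives
$$\mathcal O_X(D(b))=(A_b)^H=B_b,$$
compatibly with restrictions. So $X|_U=\operatorname{Spec}B$. Over $U$, the morphisms $\pi$ and $i$ are given by $B\to A$ and $B\to R$. By Proposition 4(c), $X$ is an algebraic scheme.

**$X$ is the quotient.** By Proposition 4, $\pi$ is affine, faithfully flat and finitely presented, and $G\times H\cong G\times_XG$.

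A morphism $\operatorname{Spec}S\to X$ lands Zariski locally in some $X|_U=\operatorname{Spec}B$. There it lifts to $G$ over the fppf $S$-algebra $A\otimes_BS$. So $\pi$ is an epimorphism of fppf sheaves, and is therefore the coequalizer of its kernel pair $G\times H\rightrightarrows G$. Thus $X$ represents the sheaf $G/H$. By (F3) it is also the coequalizer in schemes.

**Comparison with $Y$.** Since $i\circ q=\pi|_{G_0}$, the morphism $i$ is the natural map $G_0/H_0\to G/H$. Over a chart, $i$ and its factorization $Y\to X_0$ are given by $B\to R$ and $\bar B\to R$. By Proposition 4(b), both are surjective with nilpotent kernel, and this property is preserved by base change. This proves part 2.

**Separatedness and properness.** For any scheme $T$, the morphisms $Y\times T_0\to X\times T$ and $T_0\to T$ are closed immersions defined by nil ideals, so they are homeomorphisms. The same holds for $Y\times Y\to X\times X$.

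The scheme $Y$ is separated by (F4). Hence the diagonal immersion of $X$ has closed image, and $X$ is separated. This completes part 1.

Moreover, $X\times T\to T$ is closed if and only if $Y\times T_0\to T_0$ is closed. Every ordinary scheme occurs as some $T_0$. So $X$ is proper if and only if $Y$ is.

**Affineness and quasi-affineness.** If $X$ is an open subscheme of $\operatorname{Spec}S$, then $X_0$ is the corresponding open subscheme of $\operatorname{Spec}\bar S$. So if $X$ is affine or quasi-affine, the same is true of the ordinary scheme $X_0$ and of its closed subscheme $Y$.

If $Y$ is affine, then $Y$ is itself a chart, with $f=1$. So $X=\operatorname{Spec}k[G]^H$ is affine.

Finally, suppose that $Y$ is quasi-affine and $\operatorname{char}k=p>0$. Put $S=\mathcal O_X(X)=k[G]^H$. The scheme $Y$ is covered by affine open subsets of the form $Y_a=\{a\neq0\}$ with $a\in\mathcal O_Y(Y)=k[G_0]^L$. Fix one of them. Replacing $a$ by a power, we may assume by (F2) that $a$ lifts to some $f\in k[G]_{(0)}$.

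The element $\rho(f)-f\otimes1$ of the ordinary commutative ring $(k[G]\otimes k[H])_{(0)}$ vanishes on $G_0\times L$, so it is nilpotent. Hence, for large $n$,
$$\rho(f^{p^n})-f^{p^n}\otimes1=(\rho(f)-f\otimes1)^{p^n}=0 .$$
Replacing $a$ and $f$ by their $p^n$-th powers, we may assume $f\in S_{(0)}$. Then $Y_a$ is a chart, and
$$X|_{Y_a}=\operatorname{Spec}\,(k[G]_f)^H=\operatorname{Spec}S_f .$$
So the canonical morphism $X\to\operatorname{Spec}S$ maps $X|_{Y_a}$, which is the full preimage of $D(f)$, isomorphically onto $D(f)$. These subsets cover $X$, so the morphism is an open immersion. As $X$ is quasi-compact, it is quasi-affine. This completes part 3. ∎
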